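\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\S{\mathbb{S}}
\def\H{\mathbb{H}}
\def\CP{\mathbb{CP}}
\def\CH{\mathbb{CH}}
\def\HP{\mathbb{HP}}
\def\OP{\mathbb{OP}}
\def\KP{\mathbb{KP}}
\def\W{\mathcal{W}}
\def\id{\operatorname{id}}
\def\Ric{\operatorname{Ric}}
\def\scal{\operatorname{scal}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\spn{\operatorname{span}}
\newcommand{\SO}{{\mathsf{SO}}}
\newcommand{\SU}{{\mathsf{SU}}}

\begin{document}

\title[Homology spheres and curvature of the second kind]{Homology spheres, projective planes and the curvature operator of the second kind}
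\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Riemannian manifold of dimension $n\geq 4$ with $(n+\frac{n-2}{n})$-nonnegative curvature operator of the second kind has no real cohomology in degrees $1,\dots,n-1$, unless it is flat, homothetic to $\CP^2$, or covered by a round cylinder. The number $n+\frac{n-2}{n}$ is optimal in every dimension. This extends X.~Li's rigidity theorem for $\S^{n-1}\times\R$ beyond reducible manifolds and proves the rational homology version of his sphere conjecture. For $2\leq p\leq n-2$ we show more: if a closed nonflat manifold has $\frac{3(n+2)}{4n}p(n-p)$-nonnegative curvature operator of the second kind, then either $b_p=0$ or the manifold is homothetic to $\CP^2$, $\HP^2$ or $\OP^2$. The constants known before were smaller than $\frac{3n}{2}$ in all degrees. The proof tests an eigenform of the Weitzenb\"ock operator against a complex decomposable form on which it is largest.
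\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold and let $S^2_0(T_xM)$ be the space of traceless symmetric two-tensors at $x\in M$. The curvature tensor defines a symmetric bilinear form on this space,
$$\mathring{R}(\varphi,\psi)=R_{ijkl}\varphi_{il}\psi_{jk},$$
called the \textit{curvature operator of the second kind}. Let $\lambda_1\leq\dots\leq\lambda_N$ be its eigenvalues, where $N=\frac{(n-1)(n+2)}{2}$. For $\a\in[1,N]$ put
$$\Sigma_\a(\mathring{R})=\lambda_1+\dots+\lambda_{\lfloor\a\rfloor}+(\a-\lfloor\a\rfloor)\lambda_{\lfloor\a\rfloor+1}.$$
One calls $\mathring R$ \textit{$\a$-positive} or \textit{$\a$-nonnegative} if $\Sigma_\a(\mathring R)>0$ or $\Sigma_\a(\mathring R)\geq0$ at every point, and \textit{$\a$-nonpositive} if $-\mathring R$ is $\a$-nonnegative. These conditions become weaker as $\a$ grows.

Nishikawa \cite{Nis86} conjectured that closed manifolds with $\mathring R>0$ are diffeomorphic to spherical space forms. Cao, Gursky and Tran \cite{CGT23} proved this assuming only two-positivity. The assumption was relaxed to three-positivity by Li \cite{Li24a} and to $\frac{10}{3}$-positivity by Cheng and Wang \cite{CW26}. Li \cite{Li22} conjectured that $(n+\frac{n-2}{n})$-positivity is enough. He showed there that this condition implies positive Ricci curvature, and he later obtained the following further evidence.

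\begin{theorem}[Li \cite{Li24b}]\label{thm Li}
Let $(M^n,g)$ be a nonflat Riemannian manifold, $n\geq4$.
\begin{enumerate}
\item If $M$ is complete and locally reducible, and $\mathring R$ is $(n+\frac{n-2}{n})$-nonnegative (respectively, nonpositive), then the universal cover of $M$ is homothetic to $\S^{n-1}\times\R$ (respectively, $\H^{n-1}\times\R$).
\item If $\mathring R$ is $\a$-nonnegative or $\a$-nonpositive with $\a<n+\frac{n-2}{n}$, then $M$ has restricted holonomy $\SO(n)$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to extend this rigidity to manifolds that are not assumed to have any product structure or special holonomy. Our first main result says that, for closed manifolds, one nonzero cohomology class of intermediate degree is enough.

\begin{theorem}\label{thm main}
Let $(M^n,g)$ be a closed Riemannian manifold of dimension $n\geq4$ with $(n+\frac{n-2}{n})$-nonnegative curvature operator of the second kind. Then one of the following holds:
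\begin{enumerate}
\item $b_p(M)=0$ for all $1\leq p\leq n-1$;
\item $M$ is flat;
\item the universal cover of $M$ is homothetic to $\S^{n-1}\times\R$;
\item $n=4$ and $M$ is homothetic to $\CP^2$.
\end{enumerate}
In particular, if $M$ is orientable and $\mathring R$ is $(n+\frac{n-2}{n})$-positive, then $M$ is a rational homology sphere.
\end{theorem}

The last assertion is optimal for every $n$, because $\S^{n-1}\times\S^1$ has $\a$-positive $\mathring R$ for all $\a>n+\frac{n-2}{n}$. It confirms Li's conjecture at the level of rational homology; we make no claim about the diffeomorphism type. For $n=4$, Theorem \ref{thm main} is already contained in \cite{Li22,Li24b}.

The closest earlier work is due to Nienhaus, Petersen and Wink \cite{NPW23}. They proved that a closed orientable manifold with $\frac{n+2}{2}$-nonnegative $\mathring R$ is flat or a rational homology sphere. They also proved that $b_p=0$, for $p\leq\frac n2$, if $\mathring R$ is $C_p$-positive, where
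$$C_p=\frac32\,\frac{n(n+2)p(n-p)}{n^2p-np^2-2np+2n^2+2n-4p}\leq\frac{3n(n+2)}{2(n+4)}.$$
The constant $C_2$ is asymptotic to $\frac{3n}{4}$, and it is smaller than $n+\frac{n-2}{n}$ for every $n\geq5$. Fu and Lu \cite{FL26} extended these results to double forms. Li \cite{Li25} and Li and Petersen \cite{LP26} proved homology sphere theorems under hypotheses of another form, namely $\frac{n+2}{2}$-positivity of $\mathring R$ after a shift by scalar or Ricci curvature terms. The Einstein case of Li's conjecture is settled in \cite{LP26}.

Our argument is pointwise, so it also gives the following local statement. It contains both parts of Theorem \ref{thm Li} and settles the endpoint of the second.

\begin{theorem}\label{thm holonomy}
Let $(M^n,g)$, $n\geq4$, be a nonflat Riemannian manifold, possibly incomplete, whose restricted holonomy is not $\SO(n)$.
\begin{enumerate}
\item If $\mathring R$ is $(n+\frac{n-2}{n})$-nonnegative, then $M$ is locally homothetic to $\S^{n-1}\times\R$ or $\CP^2$.
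\item If $\mathring R$ is $(n+\frac{n-2}{n})$-nonpositive, then $M$ is locally homothetic to $\H^{n-1}\times\R$ or $\CH^2$.
\end{enumerate}
\end{theorem}

Our second main result concerns a single degree. For $p+q=n$ set
\begin{equation}\label{eq D}
A_{p,q}=\frac{n+2}{n}\,pq,\qquad D_{p,q}=\frac34A_{p,q}.
\end{equation}
Li \cite{Li24b} showed that $A_{p,q}$ is the least $\a$ for which a nonflat product with factors of dimensions $p$ and $q$ can have $\a$-nonnegative $\mathring R$. Note that $A_{1,n-1}=n+\frac{n-2}{n}$. We show that three quarters of this number controls all cohomology in degree $p$.

\begin{theorem}\label{thm betti}
Let $(M^n,g)$ be a closed nonflat Riemannian manifold and let $2\leq p\leq n-2$. If $\mathring R$ is $D_{p,n-p}$-nonnegative, then either
\begin{enumerate}
\item $b_p(M)=0$, or
\item $n=2p\in\{4,8,16\}$ and $M$ is homothetic to $\CP^2$, $\HP^2$ or $\OP^2$.
\end{enumerate}
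\end{theorem}

All three projective planes do occur, so the values $D_{2,2}=\frac92$, $D_{4,4}=15$ and $D_{8,8}=54$ are optimal. For all $n$ and $p$ the constant is optimal up to a factor of at most $\frac43$, since $\S^p\times\S^q$ has $\a$-positive $\mathring R$ for $\a>A_{p,q}$. When $n\geq5$ we have
$$D_{p,n-p}\geq D_{2,n-2}>\frac{3n(n+2)}{2(n+4)}.$$
Thus Theorem \ref{thm betti} improves on $C_p$ in each of these degrees, and in the middle degree it replaces roughly $\frac32n$ by roughly $\frac{3}{16}n^2$.

A separate argument for two-forms gives a further improvement when $n\geq7$.

\begin{theorem}\label{thm two}
A closed Riemannian manifold of dimension $n\geq4$ with $(2n-4)$-positive curvature operator of the second kind has $b_2=\dots=b_{n-2}=0$.
\end{theorem}

The example $\S^2\times\S^{n-2}$ shows that $2n-4$ cannot be replaced by any number larger than $A_{2,n-2}=2n-\frac8n$.

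We now describe the method. The Bochner technique requires a lower bound for the Weitzenb\"ock curvature operator $\W$ on $p$-forms. In \cite{NPW23}, the quantity $(\W\omega,\omega)$ is written as a weighted sum of the $\lambda_i$. The total weight has order $p(n-p)$, but a single weight can have order $p$, and this limits $\a$ to order $n$. We take $\omega$ to be an eigenform and read off its eigenvalue from $(\W\omega,\xi)$ instead. Here $\xi$ is a unit \emph{complex} decomposable form that maximizes $|(\omega,\xi)|$. Varying $\xi$ along $e^{zh}$, with $h$ symmetric, bounds the new weights from above when $z$ is real and from below when $z$ is imaginary. We then use the Bianchi identity to redistribute the weights so that all of them lie in $(0,\frac{2n}{n+2}]$, whatever $p$ is.

Several ingredients come from earlier work. The formula for $\W$ in terms of symmetric tensors is from \cite{NPW23}, and the comparison of weighted sums is from \cite{PW21,NPW23}. Variation at a real plane on which a form attains its comass is a standard device in calibrated geometry \cite{HL82}. Our weights are chosen to be exact on $\S^p\times\S^q$, following Li's use of model spaces in \cite{Li24b}. The use of Bony's maximum principle in an equality case follows Brendle and Schoen \cite{BS08}, although we apply it on the general linear group of one tangent space.

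Section 2 contains the estimate for $\W$. In Section 3 we study its equality case and prove Theorem \ref{thm betti}. Theorems \ref{thm main}, \ref{thm holonomy} and \ref{thm two} are proved in Sections 4, 5 and 6, respectively.

Manifolds are connected, Betti numbers are real, and symmetric spaces carry their standard metrics. Sectional curvatures are $R_{ijij}$, and $u\odot v=u\otimes v+v\otimes u$.

\section{The Weitzenb\"ock operator}

Let $(V,g)$ be a Euclidean space of dimension $n\geq4$. We identify $V$ with $V^*$ and two-tensors with endomorphisms, and we put $\langle h,k\rangle=\tr(hk)$ on $S^2(V)$. Given an orthonormal basis $\{e_i\}$, let $\varepsilon_i$ and $\iota_i$ be exterior and interior multiplication by $e_i$. The inner product $(\cdot,\cdot)$ on $\Lambda^pV$ makes the forms $e_{i_1}\wedge\dots\wedge e_{i_p}$, $i_1<\dots<i_p$, orthonormal.

The Weitzenb\"ock operator of an algebraic curvature tensor $R$ is the symmetric endomorphism
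\begin{equation}\label{eq W}
\W(R)=\sum_{i,j}\Ric_{ij}\varepsilon_i\iota_j-\frac12\sum_{i,j,k,l}R_{ijkl}\,\varepsilon_i\varepsilon_j\iota_l\iota_k
\end{equation}
of $\Lambda^pV$. It commutes with the Hodge star. The curvature tensor $I$ of the unit sphere has $\mathring I=\id$ and $\W(I)=p(n-p)\id$. On a manifold, the Hodge Laplacian equals $\nabla^*\nabla+\W(R)$. Hence parallel forms lie in the kernel of $\W(R)$, and on a closed manifold with $\W(R)\geq0$ on $p$-forms every harmonic $p$-form is parallel.

This section is devoted to the following estimate.

\begin{proposition}\label{prop estimate}
Let $R$ be an algebraic curvature tensor on $V$ and let $2\leq p\leq n-2$. Then, on $\Lambda^pV$,
$$\W(R)\geq\frac{4n}{3(n+2)}\,\Sigma_{D_{p,n-p}}(\mathring R)\,\id.$$
\end{proposition}

By Hodge duality we may assume $2\leq p\leq q=n-p$, and we do so for the rest of the section. The proof uses four lemmas, of which the first two are known.

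For a quadratic form $F$ on $S^2_0(V)$, let $\langle\mathring R,F\rangle$ be the trace of the product of the two associated self-adjoint operators. The next lemma is the weight principle of \cite{PW21,NPW23}, together with its equality case.

\begin{lemma}\label{lem weight}
Let $F$ be a quadratic form on $S^2_0(V)$ with $0\leq F\leq c\,\id$ and $\tr F=c\a$, where $c>0$ and $\a\geq1$. Then $\langle\mathring R,F\rangle\geq c\,\Sigma_\a(\mathring R)$.

Suppose also that $F$ is positive definite, $R\neq0$, $\Sigma_\a(\mathring R)\geq0$ and $\langle\mathring R,F\rangle=0$. Put $\mu=\lambda_{\lceil\a\rceil}$ and $R'=\mu I-R$. Then $\mu>0$, $\mathring R'\geq0$, $\tr\mathring R'=\a\mu$, and the image of $\mathring R'$ lies in the kernel of $c\,\id-F$.
\end{lemma}

\begin{proof}
Split $\mathring R-\mu\,\id=T_+-T_-$ into its positive and negative parts. Then $\Sigma_\a(\mathring R)=\a\mu-\tr T_-$, so
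$$\langle\mathring R,F\rangle-c\,\Sigma_\a(\mathring R)=\langle T_+,F\rangle+\langle T_-,c\,\id-F\rangle\geq0.$$
Under the additional hypotheses, $\Sigma_\a(\mathring R)$ and both terms on the right vanish. Thus $T_+=0$ and $\mathring R'=T_-$ has the stated trace and image. If $\mu=0$, then $\mathring R=0$ and hence $R=0$, which is excluded.
\end{proof}

Let $\overline R$ be the bilinear form $R_{ijkl}\varphi_{il}\psi_{jk}$ on all of $S^2(V)$. It satisfies $\overline R(h,g)=-\langle\Ric,h\rangle$ and $\overline R(v\otimes v,v\otimes v)=0$. Choose an orthonormal eigenbasis $\{T_\ell\}$ of $\overline R$, with eigenvalues $\tau_\ell$. For $h\in S^2(V)$ let $\hat h=\sum h_{ij}\varepsilon_i\iota_j$ be the induced derivation of the exterior algebra. The following identities are contained in \cite{NPW23}, up to notation.

\begin{lemma}\label{lem identities}
We have
\begin{equation}\label{eq NPW}
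\tfrac32\W(R)=\sum_\ell\tau_\ell\,\hat T_\ell^{\,2}+\widehat{\Ric}.
\end{equation}
For $X\in S^2(V)$, the quadratic form $F_X(h)=\tr(Xh^2)$ on $S^2_0(V)$ satisfies
\begin{equation}\label{eq FX}
\langle\mathring R,F_X\rangle=\frac{n+4}{2n}\langle\Ric,X\rangle-\frac{\tr X}{n^2}\scal.
\end{equation}
In particular, $\tr\mathring R=\frac{n+2}{2n}\scal$.
\end{lemma}

\begin{proof}
By definition, $\sum_\ell\tau_\ell(T_\ell)_{il}(T_\ell)_{jk}=\frac12(R_{ijkl}+R_{ikjl})$. Contracting gives $\sum\tau_\ell T_\ell^2=\frac12\Ric$. Since $\hat h^2=\widehat{h^2}-\sum h_{il}h_{jk}\varepsilon_i\varepsilon_j\iota_l\iota_k$, we get
$$\sum_\ell\tau_\ell\hat T_\ell^{\,2}=\tfrac12\widehat{\Ric}-\tfrac12\sum(R_{ijkl}+R_{ikjl})\varepsilon_i\varepsilon_j\iota_l\iota_k.$$
By the Bianchi identity, the part of $R_{ikjl}$ that is skew in $i,j$ is $\frac12R_{ijkl}$. This proves \eqref{eq NPW}. Next,
$$\langle\mathring R,F_X\rangle=\sum_\ell\tau_\ell F_X\Big(T_\ell-\frac{\tr T_\ell}{n}g\Big)=\frac12\langle\Ric,X\rangle-\frac2n\overline R(X,g)+\frac{\tr X}{n^2}\overline R(g,g),$$
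which is \eqref{eq FX}. Taking $X=g$ gives the trace.
\end{proof}

Extend $(\cdot,\cdot)$ complex bilinearly to $\Lambda^pV_\C$, and let $|\cdot|$ be the Hermitian norm. Let $\xi\in\Lambda^pV_\C$ be a unit decomposable form, and let $\rho$ be the Hermitian projection of $V_\C$ onto its $p$-plane. Write
$$2\rho-\id=X+\sqrt{-1}\,Y,$$
with $X$ real symmetric and $Y$ real skew-symmetric. Then
\begin{equation}\label{eq XY}
X^2-Y^2=\id,\qquad XY+YX=0,\qquad\tr X=p-q.
\end{equation}
The plane is real exactly when $Y=0$. For $h\in S^2(V)$ define
\begin{align*}
m_\xi(h)&=\tr(\rho h)=\tfrac12\langle g+X,h\rangle,\\
G_\xi(h)&=\tr\big(\rho h(\id-\rho)h\big)=\tfrac14\big(|h|^2-\tr(XhXh)+\tr(YhYh)\big).
\end{align*}
In a unitary basis adapted to $\rho$, one sees that $\hat h\xi-m_\xi(h)\xi$ is Hermitian orthogonal to $\xi$ and has squared norm $G_\xi(h)$. Since $\hat h$ is Hermitian, it follows that for $z\in\C$
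\begin{equation}\label{eq norm}
\log|e^{z\hat h}\xi|=m_\xi(h)\re z+G_\xi(h)(\re z)^2+O(|z|^3).
\end{equation}
We also put
$$\Phi_\xi(R)=\tfrac14\big(\overline R(X,X)+\scal\big).$$

Call a real form $\omega\in\Lambda^pV$ \textit{normalized} if the maximum of $|(\omega,\eta)|$ over all unit decomposable $\eta\in\Lambda^pV_\C$ is $1$. In that case, call a unit decomposable $\xi$ \textit{extremal} for $\omega$ if $(\omega,\xi)=1$. Every nonzero form has a normalized multiple, and every normalized form has an extremal $\xi$.

\begin{lemma}\label{lem variation}
Let $\omega$ be normalized and let $\xi$ be extremal for $\omega$. There is a quadratic form $Q$ on $S^2_0(V)$ with $0\leq Q\leq2G_\xi$ such that, for every algebraic curvature tensor $R$,
$$\tfrac32\re\big(\W(R)\omega,\xi\big)=\langle\mathring R,Q\rangle+\Phi_\xi(R).$$
\end{lemma}

\begin{proof}
Fix $h\in S^2(V)$ and put $c_1=(\omega,\hat h\xi)$ and $c_2=(\omega,\hat h^2\xi)$. The form $e^{z\hat h}\xi=(\Lambda^pe^{zh})\xi$ is decomposable, so $|(\omega,e^{z\hat h}\xi)|\leq|e^{z\hat h}\xi|$. Taking logarithms and using \eqref{eq norm}, we obtain
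$$\re\Big(c_1z+\tfrac12(c_2-c_1^2)z^2\Big)\leq m_\xi(h)\re z+G_\xi(h)(\re z)^2+O(|z|^3)$$
for all small $z\in\C$. The first-order terms give $c_1=m_\xi(h)$. Define
$$Q(h)=\re(\omega,\hat h^2\xi)-m_\xi(h)^2.$$
Taking $z$ real gives $Q(h)\leq2G_\xi(h)$, and taking $z$ imaginary gives $Q(h)\geq0$.

Since $G_\xi(g)=0$, the metric $g$ lies in the kernel of $Q$. Therefore $\sum\tau_\ell Q(T_\ell)=\langle\mathring R,Q\rangle$. With $r=\frac12(g+X)$, formula \eqref{eq NPW} now gives
$$\tfrac32\re\big(\omega,\W(R)\xi\big)=\langle\mathring R,Q\rangle+\overline R(r,r)+\langle\Ric,r\rangle.$$
The last two terms add up to $\Phi_\xi(R)$.
\end{proof}

It remains to write $\Phi_\xi$ as a weighted sum with small weights. For a subspace $U\subset V$ with orthogonal projection $\pi_U$, set
$$\zeta_U=n\pi_U-(\dim U)\,g,\qquad L_U=\R\zeta_U\oplus(U\odot U^\perp)\subset S^2_0(V),$$
where $U\odot U^\perp$ is the span of all $u\odot v$ with $u\in U$ and $v\in U^\perp$.

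\begin{lemma}\label{lem H}
For every unit decomposable $\xi\in\Lambda^pV_\C$ there is a positive definite quadratic form $H_\xi$ on $S^2_0(V)$ with the following properties.
\begin{enumerate}
\item $\langle\mathring R,H_\xi\rangle=\Phi_\xi(R)$ for every $R$.
\item The form $\Delta_\xi=\frac{2n}{n+2}\id-2G_\xi-H_\xi$ is nonnegative.
\item Let $U=\ker(X-\id)$. If $Y=0$, then $\ker\Delta_\xi\subset L_U$. If $Y\neq0$ and $n\geq5$, then $\ker\Delta_\xi\subset U\odot U^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose a basis. If $e$ is a unit vector with $Xe=xe$, then \eqref{eq XY} gives $|Ye|^2=1-x^2$ and $XYe=-xYe$. Hence $(\ker Y)^\perp$ is an orthogonal sum of, say, $k$ planes of the form $\spn\{e,Ye\}$. On $\ker Y$ the eigenvalues of $X$ are $1$ and $-1$, and the trace condition shows that their multiplicities are $p-k$ and $q-k$. We pair each of the former eigenvectors with one of the latter. Writing $i'=i+p$ for $i\leq p$, we obtain an orthonormal basis with $Xe_j=x_je_j$ for all $j$ and, with $y_j=(1-x_j^2)^{1/2}$,
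$$x_{i'}=-x_i\leq0,\quad Ye_i=y_ie_{i'},\quad Ye_{i'}=-y_ie_i\quad(i\leq p),$$
and $x_j=-1$, $Ye_j=0$ for $j>2p$. Extend $i\mapsto i'$ to an involution of $\{1,\dots,n\}$ that fixes every $j>2p$.

Put
$$a=\frac{2}{p+2},\quad b=\frac{2}{q+2},\quad s=a+b,\quad\delta=a-b,\quad d=q-p.$$
Then $b\leq a\leq\frac12$ and $s\leq1$, with $s<1$ if $n\geq5$. Moreover,
\begin{equation}\label{eq sd}
(n+4)\delta=sd,\qquad(n+4)s-\delta d=8.
\end{equation}
Define
$$H_\xi(h)=\frac{1-s}{2}\sum_{i\neq j}(1-x_ix_j)h_{ij}^2+\frac s4\langle X,h\rangle^2+\delta\tr(Xh^2)+\Big(s-\frac{4}{n+2}\Big)|h|^2.$$
This form is positive definite, because $\tr(Xh^2)\geq-|h|^2$ and $s-\delta=\frac{4}{q+2}>\frac4{n+2}$.

(1). The first term of $H_\xi$ contributes $\frac{1-s}{2}\sum_{i<j}(1-x_ix_j)R_{ijij}=(1-s)\Phi_\xi(R)$. The traceless part of $X$ is $X+\frac dng$. By Lemma \ref{lem identities}, the other three terms therefore contribute
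\begin{multline*}
\frac s4\Big(\overline R(X,X)-\frac{2d}{n}\langle\Ric,X\rangle-\frac{d^2}{n^2}\scal\Big)\\
+\delta\Big(\frac{n+4}{2n}\langle\Ric,X\rangle+\frac{d}{n^2}\scal\Big)+\frac{(n+2)s-4}{2n}\scal.
\end{multline*}
By \eqref{eq sd}, the Ricci terms cancel and the coefficient of $\scal$ is $\frac s4$. So this sum is $s\,\Phi_\xi(R)$.

(2). We have $\tr(YhYh)=\sum_{i,j}\pm y_iy_jh_{ij}h_{i'j'}$, with a minus sign when $i=j$. Thus $\Delta_\xi$ has no cross terms between diagonal and off-diagonal matrices, and we treat the two kinds separately.

Let $h$ have zero diagonal. Since $y_{i'}=y_i$, we have $\tr(YhYh)\leq\sum y_iy_jh_{ij}^2$. Hence $\Delta_\xi(h)\geq\sum_{i\neq j}c_{ij}h_{ij}^2$, where
$$c_{ij}=2-s-\tfrac12(1-x_ix_j+y_iy_j)-\tfrac{1-s}{2}(1-x_ix_j)-\tfrac\delta2(x_i+x_j).$$
These coefficients are nonnegative, because
\begin{equation}\label{eq off}
\begin{split}
4c_{ij}={}&(x_i+x_j)^2+(y_i-y_j)^2\\
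&+(1-2a)(1+x_i)(1+x_j)+(1-2b)(1-x_i)(1-x_j).
\end{split}
\end{equation}

Now let $h=\operatorname{diag}(h_1,\dots,h_n)$ be traceless. Then
$$\Delta_\xi(h)=(2-s)\sum_jh_j^2-\frac12\sum_{i\leq p}y_i^2(h_i-h_{i'})^2-\delta\sum_jx_jh_j^2-\frac s4\Big(\sum_jx_jh_j\Big)^2.$$
For $i\leq p$ write $h_i=u_i+v_i$ and $h_{i'}=u_i-v_i$, and set
$$k_i=u_i+x_iv_i,\qquad k_{i'}=u_i-x_iv_i.$$
For $j>2p$ set $k_j=h_j$. Then $\sum_jk_j=0$, and for $i\leq p$
\begin{gather*}
x_i(h_i-h_{i'})=k_i-k_{i'},\qquad x_i(h_i^2-h_{i'}^2)=k_i^2-k_{i'}^2,\\
h_i^2+h_{i'}^2=k_i^2+k_{i'}^2+2y_i^2v_i^2.
\end{gather*}
Let $\sigma=\sum_{i\leq p}k_i=-\sum_{j>p}k_j$, so that $\sum x_jh_j=2\sigma$. Using $2-s-\delta=pa$ and $2-s+\delta=qb$, we find
\begin{equation}\label{eq diag}
\Delta_\xi(h)=2(1-s)\sum_{i\leq p}y_i^2v_i^2+a\Big(p\sum_{i\leq p}k_i^2-\sigma^2\Big)+b\Big(q\sum_{j>p}k_j^2-\sigma^2\Big).
\end{equation}
This is nonnegative by the Cauchy--Schwarz inequality.

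(3). Let $h\in\ker\Delta_\xi$. By \eqref{eq off}, an off-diagonal entry $h_{ij}$ vanishes unless $x_j=-x_i$ and $(1-s)(1-x_i^2)=0$. By \eqref{eq diag}, the diagonal part of $h$ satisfies $k_i=\sigma/p$ for $i\leq p$ and $k_j=-\sigma/q$ for $j>p$.

If $Y=0$, then $x_i=1$ for $i\leq p$ and $k_j=h_j$ for all $j$, so $h\in L_U$.

Suppose that $Y\neq0$ and $s<1$. Then the off-diagonal part of $h$ lies in $U\odot U^\perp$, and $y_iv_i=0$ for all $i\leq p$. Some $y_i$ is nonzero. For this index $k_i=k_{i'}$, which forces $\sigma=0$. Hence every $k_j$ vanishes, so $u_i=x_iv_i=y_iv_i=0$ for all $i\leq p$. The diagonal part of $h$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop estimate}]
Let $\omega$ be normalized, let $\xi$ be extremal for $\omega$, and put $F=Q+H_\xi$. Lemmas \ref{lem variation} and \ref{lem H} give
\begin{equation}\label{eq key}
\tfrac32\re\big(\W(R)\omega,\xi\big)=\langle\mathring R,F\rangle,\qquad0<F\leq\frac{2n}{n+2}\id-\Delta_\xi.
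\end{equation}
The identity holds for every curvature tensor, with the same $F$. Applying it to $I$ gives
\begin{equation}\label{eq trace}
\tr F=\frac32pq=\frac{2n}{n+2}D_{p,q}.
\end{equation}
Now choose $\omega$ with $\W(R)\omega=\lambda\omega$, where $\lambda$ is the least eigenvalue. Lemma \ref{lem weight} yields
$$\frac32\lambda=\langle\mathring R,F\rangle\geq\frac{2n}{n+2}\Sigma_{D_{p,q}}(\mathring R),$$
as claimed.
\end{proof}

\section{Rigidity of $\CP^2$, $\HP^2$ and $\OP^2$}

Theorem \ref{thm betti} will follow from a description of the equality case.

\begin{proposition}\label{prop planes}
Let $2\leq p\leq n-2$, and let $R\neq0$ be an algebraic curvature tensor with $D_{p,n-p}$-nonnegative $\mathring R$. If $\W(R)$ has a nontrivial kernel on $\Lambda^pV$, then $n=2p\in\{4,8,16\}$ and, up to an isometry of $V$, the tensor $R$ is a positive multiple of the curvature tensor of $\CP^2$, $\HP^2$ or $\OP^2$.
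\end{proposition}

We begin with the models. Their spectra are known; see \cite{BK78,LP26}.

\begin{example}\label{ex planes}
Let $\K$ be the complex numbers, the quaternions or the octonions, and let $p=\dim_\R\K$. Write the Hopf map on $V=\K^2$ as
$$v=(v_1,v_2)\longmapsto\big(|v_1|^2-|v_2|^2,\ 2v_1\bar v_2\big)=\big(P_0(v,v),\dots,P_p(v,v)\big).$$
The $P_\ell$ are traceless symmetric involutions that anticommute, and $\sum P_\ell(v,v)^2=|v|^4$. For orthonormal $v,w$, the sectional curvature of $\KP^2$ is
$$1+3\cos^2\theta=4-3\sum_\ell P_\ell(v,w)^2,$$
where $\theta$ is the angle between $w$ and the $\K$-line through $v$.

The map $R\mapsto\overline R$ is injective. By a dimension count, its image consists of all quadratic forms on $S^2(V)$ that vanish on every $v\otimes v$. The right-hand side of
\begin{equation}\label{eq model}
\overline R_{\KP^2}(h,h)=4|h|^2-\frac32\sum_{\ell=0}^p\langle P_\ell,h\rangle^2-\frac52(\tr h)^2
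\end{equation}
is such a form and gives the sectional curvatures above, so \eqref{eq model} holds. Thus $\mathring R$ has the eigenvalue $4-3p$ with multiplicity $p+1$, and all its other eigenvalues equal $4$. It is $\a$-nonnegative if and only if $\a\geq\frac34p(p+1)=D_{p,p}$.
\end{example}

The next lemma restricts the tensor $R'$ that appears in Lemma \ref{lem weight}.

\begin{lemma}\label{lem structure}
Let $R'\neq0$ be an algebraic curvature tensor with $\mathring R'\geq0$. Let $L$ be the image of $\mathring R'$, and let $U\subset V$ be a subspace.
\begin{enumerate}
\item $L$ is not contained in $U\odot U^\perp$.
\item If $0<\dim U<n$ and $L\subset L_U$, then
$$\mathring R'=c^2\,\zeta_U\otimes\zeta_U+\sum_{\ell\geq1}B_\ell\otimes B_\ell,$$
where $c\neq0$, $B_\ell\in U\odot U^\perp$, and $4\sum_\ell B_\ell(u,w)^2=c^2n^2|u|^2|w|^2$ for all $u\in U$ and $w\in U^\perp$. In particular, $L=\R\zeta_U\oplus L_0$ with $0\neq L_0\subset U\odot U^\perp$.
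\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathring R'=\sum_{\ell\geq0}S_\ell\otimes S_\ell$, where the $S_\ell$ span $L$. Evaluating on $v\otimes v-\frac{|v|^2}{n}g$ gives
\begin{equation}\label{eq quartic}
\sum_\ell S_\ell(v,v)^2=|v|^2E(v,v),\qquad E=\frac2n\Ric(R')-\frac{\scal(R')}{n^2}g.
\end{equation}
In particular, $E\geq0$ and $E\neq0$.

(1). If $L\subset U\odot U^\perp$, then $E(v,v)=0$ for $v\in U$ and for $v\in U^\perp$. So $\tr E=0$, a contradiction.

(2). Let $p=\dim U$ and $q=n-p$. After replacing the $S_\ell$ by orthogonal linear combinations, we may assume $S_0=c\zeta_U+B_0$ and $S_\ell=B_\ell$ for $\ell\geq1$, with all $B_\ell\in U\odot U^\perp$. By (1), $c\neq0$. For $v=u+w$, equation \eqref{eq quartic} reads
$$\big(cq|u|^2-cp|w|^2+2B_0(u,w)\big)^2+4\sum_{\ell\geq1}B_\ell(u,w)^2=(|u|^2+|w|^2)E(v,v).$$
Compare terms of equal bidegree in $(u,w)$. Bidegrees $(3,1)$ and $(1,3)$ give $2cqB_0(u,w)=E(u,w)=-2cpB_0(u,w)$, so $B_0=0$. Together with bidegrees $(4,0)$ and $(0,4)$, this shows
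\begin{equation}\label{eq E}
E=c^2\big(q^2\pi_U+p^2\pi_{U^\perp}\big).
\end{equation}
Bidegree $(2,2)$ then gives the stated identity.
\end{proof}

We also need Bony's maximum principle \cite{Bon69} (see also \cite{BS08}), in the following form. Let $Z,Z_1,\dots,Z_k$ be smooth vector fields, let $C\geq0$ be a constant, and let $f\geq0$ be a smooth function with $\sum Z_\ell^2f+Zf\leq Cf$. If $f$ vanishes at one point of an integral curve of a linear combination of $Z_1,\dots,Z_k$, then $f$ vanishes along the whole curve.

\begin{proof}[Proof of Proposition \ref{prop planes}]
We may assume $p\leq q=n-p$. Fix a normalized $\omega$ with $\W(R)\omega=0$. Put $\mu=\lambda_{\lceil D_{p,q}\rceil}$ and $R'=\mu I-R$, and let $L$ be the image of $\mathring R'$. By \eqref{eq key}, \eqref{eq trace} and Lemma \ref{lem weight}, we have $\mathring R'\geq0$, $\tr\mathring R'=D_{p,q}\mu>0$, and
\begin{equation}\label{eq L}
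L\subset\ker\Delta_\xi\quad\text{for every $\xi$ that is extremal for $\omega$.}
\end{equation}

\textit{Step 1: there is a real extremal $\xi$.} If $n\geq5$, then \eqref{eq L}, Lemma \ref{lem H}(3) and Lemma \ref{lem structure}(1) show that every extremal $\xi$ has $Y=0$. Such a $\xi$ is a complex multiple of a real form, and it is real because $(\omega,\xi)=1$. If $n=4$, then $\omega$ is a real skew matrix. The maximum of $|(\omega,\eta)|$ is at most its operator norm, and this value is attained on a real plane.

By Lemmas \ref{lem H}(3) and \ref{lem structure}(2), the plane $U$ of any real extremal form satisfies
\begin{equation}\label{eq sandwich}
\zeta_U\in L\subset L_U.
\end{equation}
Fix one such form $\xi$, with plane $U$.

\textit{Step 2: for $S\in L$ and $t\in\R$, the plane $e^{tS}U$ is also the plane of a real extremal form.} Write $\mathring R'=\sum S_\ell\otimes S_\ell$. Then $\overline{R'}=\sum S_\ell\otimes S_\ell+g\otimes K_0+K_0\otimes g$ for some $K_0\in S^2(V)$. Since $\hat g=p\,\id$ on $\Lambda^pV$, formula \eqref{eq NPW} becomes
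$$\tfrac32\W(R')=\sum_\ell\hat S_\ell^{\,2}+\hat K,\qquad K=2pK_0+\Ric(R').$$
For $h\in S^2(V)$, let $Z_h$ be the vector field on $\mathsf{GL}(V)$ with flow $\gamma\mapsto e^{th}\gamma$. Set $\mathcal L=\sum Z_{S_\ell}^2+Z_K$, and consider the smooth functions
$$f_0(\gamma)=(\omega,\gamma\xi),\qquad f_1(\gamma)=|\gamma\xi|,$$
where $\gamma$ acts through $\Lambda^p\gamma$. Since $\W(R')\omega=pq\mu\,\omega$, we have $\mathcal Lf_0=\frac32pq\mu f_0$.

Let $\eta=\gamma\xi/|\gamma\xi|$. By \eqref{eq norm}, at the point $\gamma$ we have
$$Z_hf_1=(\hat h\eta,\eta)f_1,\qquad Z_h^2f_1=\big((\hat h^2\eta,\eta)+G_\eta(h)\big)f_1.$$
Choose an orthonormal basis with $\eta=e_1\wedge\dots\wedge e_p$. The three numbers $(\W(R')\eta,\eta)$, $\langle\mathring R',2G_\eta\rangle$ and $\Phi_\eta(R')$ all equal $\sum_{i\leq p<j}R'_{ijij}$. By Lemma \ref{lem H},
\begin{align*}
\frac{\mathcal Lf_1}{f_1}&=\tfrac32(\W(R')\eta,\eta)+\langle\mathring R',G_\eta\rangle=\langle\mathring R',2G_\eta+H_\eta\rangle\\
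&\leq\frac{2n}{n+2}\tr\mathring R'=\tfrac32pq\mu.
\end{align*}
Thus $f=f_1-f_0$ satisfies $f\geq0$, $f(\id)=0$ and $\mathcal Lf\leq\frac32pq\mu f$. Bony's principle gives $f(e^{tS})=0$, which is the claim.

\textit{Step 3: $p=q$, and $S^2$ is a multiple of $g$ for every $S\in L$.} Write $L=\R\zeta_U\oplus L_0$ as in Lemma \ref{lem structure}(2), and let $0\neq B\in L_0$. Let $C:U\to U^\perp$ be the restriction of $B$. The plane $U_t=e^{tB}U$ is the graph of $C_t=\tanh(tB)|_U=tC+O(t^3)$. Relative to $U\oplus U^\perp$, the diagonal blocks of $\pi_{U_t}$ are
$$(\id+C_t^*C_t)^{-1}\quad\text{and}\quad\id-(\id+C_tC_t^*)^{-1}.$$
By Step 2 and \eqref{eq sandwich}, $\zeta_{U_t}\in L\subset L_U$, so both blocks are scalar. Hence $C_t^*C_t$ and $C_tC_t^*$ are scalar. Dividing by $t^2$ and letting $t\to0$, we see that $C^*C$ and $CC^*$ are scalar. Since $C\neq0$, it follows that $p=q$ and that $B^2$ is a multiple of $g$. Now $\zeta_U=p(\pi_U-\pi_{U^\perp})$ anticommutes with $B$, and the claim follows.

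\textit{Step 4: identification of $R$.} Choose an orthogonal eigenbasis $P_0,\dots,P_k$ of $\mathring R'$ on $L$, scaled so that $P_\ell^2=g$. Polarizing Step 3 shows that the $P_\ell$ anticommute. Write $\mathring R'=\sum\nu_\ell P_\ell\otimes P_\ell$. By \eqref{eq quartic} and \eqref{eq E},
$$\sum_\ell\nu_\ell P_\ell(v,v)^2=\nu|v|^4$$
for some $\nu>0$. If $v$ is an eigenvector of $P_\ell$, then $P_j(v,v)=0$ for $j\neq\ell$. Hence $\nu_\ell=\nu$ for all $\ell$, and $\sum P_\ell(v,v)^2=|v|^4$. Taking the Euclidean Laplacian gives $8(k+1)=4(n+2)$, that is, $k=p$.

For $u$ and $w$ in the two eigenspaces of $P_0$, the last quartic identity says that $\sum_{\ell=1}^pP_\ell(u,w)^2=|u|^2|w|^2$. So we have a bilinear map $\R^p\times\R^p\to\R^p$ that multiplies norms. By Hurwitz's theorem, $p\in\{2,4,8\}$, and after isometric identifications of the three spaces with $\K$ this map is $(u,w)\mapsto u\bar w$. An orthogonal change of $P_1,\dots,P_p$ does not affect $\sum P_\ell\otimes P_\ell$, so we may take the $P_\ell$ to be those of Example \ref{ex planes}.

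Finally, $2p(p+1)\nu=\tr\mathring R'=\frac34p(p+1)\mu$ gives $\nu=\frac38\mu$. Therefore
$$\mathring R=\frac\mu4\Big(4\,\id-\frac32\sum_\ell P_\ell\otimes P_\ell\Big),$$
and $R=\frac\mu4R_{\KP^2}$ by \eqref{eq model}.
\end{proof}

\begin{corollary}\label{cor planes}
Let $(M^n,g)$ be a nonflat Riemannian manifold with a nonzero parallel $p$-form, $2\leq p\leq n-2$. If $\mathring R$ is $D_{p,n-p}$-nonnegative (respectively, nonpositive), then $n=2p$ and $M$ is locally homothetic to $\CP^2$, $\HP^2$ or $\OP^2$ (respectively, to one of their noncompact duals).
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop planes} to $R$ (respectively, $-R$). At each point $x$, the curvature tensor is isometric to $c(x)R_{\KP^2}$ with $c(x)\geq0$ (respectively, $c(x)\leq0$). So $M$ is Einstein, and $c$ is a nonzero constant by Schur's lemma. Tricerri and Vanhecke \cite{TV86} proved that a manifold whose curvature tensor at every point is that of a fixed irreducible symmetric space is locally isometric to that space. This completes the proof.
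\end{proof}

\begin{proof}[Proof of Theorem \ref{thm betti}]
Suppose that $b_p(M)\neq0$. By Proposition \ref{prop estimate}, a nonzero harmonic $p$-form is parallel. By Corollary \ref{cor planes} and completeness, $n=2p$ and the universal cover of $M$ is homothetic to some $\KP^2$. A diffeomorphism of $\KP^2$ has Lefschetz number $1\pm1+1\neq0$, so it has a fixed point. The covering is therefore trivial.
\end{proof}

\begin{remark}
For $8\leq p\leq n-8$, the pointwise implication ``$\mathring R$ is $\a$-nonnegative $\Rightarrow\W(R)\geq0$ on $\Lambda^pV$'' fails for every $\a>\frac{27}{32}p(n-p)$, whereas $D_{p,n-p}>\frac{24}{32}p(n-p)$. To see this, split $V=\R^{16}\oplus\R^{n-16}$ and take
$$R=I-\frac{\a}{216}\big((4I-R_{\OP^2})\oplus0\big).$$
By \eqref{eq model}, $\mathring R\geq\id-\frac\a9\Pi$, where $\Pi$ is the projection onto $\spn\{P_0,\dots,P_8\}$. So $\mathring R$ is $\a$-nonnegative. On the other hand, the product of the parallel $8$-form of $\OP^2$ with a nonzero $(p-8)$-form on $\R^{n-16}$ is an eigenform of $\W(R)$ with eigenvalue $p(n-p)-\frac{32}{27}\a$.
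\end{remark}

\section{Rigidity of the round cylinder}

To prove Theorem \ref{thm main} we still need to treat degree one, where $\W(R)=\Ric$. The inequality in the next proposition is due to Li \cite{Li22}. The equality case was proved in \cite{Li24b} for tensors of the form $R=R_1\oplus0$. We include a short proof of both, which does not need a splitting.

\begin{proposition}\label{prop cylinder}
Let $R$ be an algebraic curvature tensor with $(n+\frac{n-2}{n})$-nonnegative $\mathring R$. Then $\Ric\geq0$. If $\Ric(e,e)=0$ for a unit vector $e$, then $R$ is a nonnegative multiple of the curvature tensor of $\S^{n-1}\times\R$ with axis $e$.
\end{proposition}

\begin{proof}
Let $e$ be any unit vector, let $U=\R e$, and let $\Pi$ be the orthogonal projection onto $L_U$. The trace of $\mathring R$ on $U\odot U^\perp$ is $\Ric(e,e)$, and
$$\frac{\mathring R(\zeta_U,\zeta_U)}{|\zeta_U|^2}=\frac{2n\Ric(e,e)-\scal}{n(n-1)}.$$
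Since $\tr\mathring R=\frac{n+2}{2n}\scal$, it follows that
$$\Ric(e,e)=\langle\mathring R,F\rangle,\qquad F=\frac{n-1}{n+1}\Pi+\frac{2}{(n+1)(n+2)}\id.$$
The form $F$ is positive definite. Its largest eigenvalue is $\frac{n}{n+2}$, with eigenspace $L_U$, and its trace is $n-1=\frac n{n+2}A_{1,n-1}$. So $\Ric(e,e)\geq0$ by Lemma \ref{lem weight}.

Suppose that equality holds and $R\neq0$. By Lemma \ref{lem weight}, the tensor $R'=\mu I-R$ satisfies the hypotheses of Lemma \ref{lem structure}(2). Since $\dim U=1$, the identity stated there determines $\sum B_\ell\otimes B_\ell$ in terms of $e$ and $c^2$. The condition $\tr\mathring R'=A_{1,n-1}\mu$ then determines $c^2/\mu$. Hence $R/\mu$ depends only on $e$. The curvature tensor of $\S^{n-1}\times\R$ with axis $e$ satisfies the same hypotheses, so $R$ is a positive multiple of it.
\end{proof}

For $n\geq4$ and $2\leq p\leq n-2$ we have
\begin{equation}\label{eq compare}
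D_{p,n-p}\geq\frac{3(n-2)(n+2)}{2n}\geq\frac{(n-1)(n+2)}{n}=n+\frac{n-2}{n},
\end{equation}
and the second inequality is strict for $n\geq5$.

\begin{corollary}\label{cor parallel}
Let $(M^n,g)$, $n\geq4$, be a nonflat Riemannian manifold with a nonzero parallel $p$-form, $1\leq p\leq n-1$. If $\mathring R$ is $(n+\frac{n-2}{n})$-nonnegative (respectively, nonpositive), then $M$ is locally homothetic to $\S^{n-1}\times\R$ or $\CP^2$ (respectively, $\H^{n-1}\times\R$ or $\CH^2$).
\end{corollary}

\begin{proof}
If $2\leq p\leq n-2$, then Corollary \ref{cor planes} applies by \eqref{eq compare}. The quaternionic and octonionic cases are excluded by Example \ref{ex planes} and the strictness in \eqref{eq compare}.

If $p=1$ or $p=n-1$, then $M$ locally has a parallel unit vector field, so it is locally a product $M_1^{n-1}\times\R$. By Proposition \ref{prop cylinder}, applied to $R$ (respectively, $-R$), the factor $M_1$ has pointwise constant sectional curvature $c\geq0$ (respectively, $c\leq0$). Since $n-1\geq3$, Schur's lemma shows that $c$ is locally constant. So $c$ is constant on $M$, and it is nonzero because $M$ is not flat.
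\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Propositions \ref{prop estimate} and \ref{prop cylinder}, inequality \eqref{eq compare} and Hodge duality, $\W(R)\geq0$ in every degree. Suppose that $M$ is not flat and that $b_p(M)\neq0$ for some $1\leq p\leq n-1$. Then $M$ has a nonzero parallel $p$-form. By Corollary \ref{cor parallel} and completeness, its universal cover is homothetic to $\S^{n-1}\times\R$ or $\CP^2$. In the second case the covering is trivial, as in the proof of Theorem \ref{thm betti}.

The last assertion follows because $\mathring R$ is not $(n+\frac{n-2}{n})$-positive in cases (2), (3) and (4).
\end{proof}

\section{Holonomy restriction}

We deduce Theorem \ref{thm holonomy} from Corollary \ref{cor parallel}. The idea of detecting special holonomy through parallel forms was brought to this problem by Nienhaus, Petersen, Wink and Wylie \cite{NPWW23}.

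\begin{proof}[Proof of Theorem \ref{thm holonomy}]
After passing to the universal cover, we may assume that the holonomy group $\mathsf H$ is connected. By Corollary \ref{cor parallel}, it suffices to show that $\mathsf H$ fixes a nonzero form of some degree $1\leq p\leq n-1$.

If $\mathsf H$ acts reducibly, it fixes the volume form of a proper invariant subspace.

If $\mathsf H$ acts irreducibly and $M$ is not locally symmetric, we use Berger's classification \cite{Ber55}. Since $\mathsf H\neq\SO(n)$, it lies in $\mathsf U(\frac n2)$, in $\mathsf{Sp}(\frac n4)\mathsf{Sp}(1)$ with $n\geq8$, in $\mathsf G_2$ with $n=7$, or in $\mathsf{Spin}(7)$ with $n=8$. These groups fix forms of degree $2$, $4$, $3$ and $4$, respectively.

Suppose finally that $M$ is irreducible and locally symmetric. Then $M$ is modeled on a simply connected compact symmetric space $M_c$ or on its dual, and the $\mathsf H$-invariant forms represent the real cohomology of $M_c$. If there are none in degrees $1,\dots,n-1$, then $M_c$ is a round sphere or $\SU(3)/\SO(3)$, by Wolf's classification \cite{Wol69}. The sphere has holonomy $\SO(n)$. For $\SU(3)/\SO(3)$ we have $n+\frac{n-2}{n}=\frac{28}{5}$. Its operator $\mathring R$ has positive trace and is not $8$-nonnegative \cite{NPW23}, so it is neither $\frac{28}{5}$-nonnegative nor $\frac{28}{5}$-nonpositive. The same then holds for the dual space. Both cases are excluded.
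\end{proof}

\section{Two-forms}

Two-forms have a normal form, and this allows a better choice of weights in high dimensions.

\begin{proposition}\label{prop two}
Every algebraic curvature tensor satisfies $\W(R)\geq\Sigma_{2n-4}(\mathring R)\,\id$ on $\Lambda^2V$.
\end{proposition}

\begin{proof}
Write a unit two-form as $\omega=\sum_{i=1}^mt_i\,e_i\wedge f_i$, where $m=\lfloor\frac n2\rfloor$, the vectors $e_i,f_i$ are orthonormal, $t_1\geq\dots\geq t_m\geq0$ and $\sum t_i^2=1$. We will find a quadratic form $0\leq F\leq\id$, independent of $R$, with $(\W(R)\omega,\omega)=\langle\mathring R,F\rangle$. Taking $R=I$ then gives $\tr F=2n-4$, and Lemma \ref{lem weight} finishes the proof.

Let $V_i=\spn\{e_i,f_i\}$. For $i<j$, let $T^\pm_{ij}$ be the trace of $\mathring R$ on the plane with orthonormal basis
$$\tfrac12(e_i\odot e_j\mp f_i\odot f_j),\qquad\tfrac12(e_i\odot f_j\pm f_i\odot e_j).$$
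These are the eigentensors of complex projective space that are used in \cite{Li24b}. The sum $K_{ij}=T^+_{ij}+T^-_{ij}$ is the sum of the four sectional curvatures between $V_i$ and $V_j$. The Bianchi identity gives $T^+_{ij}-T^-_{ij}=6R(e_i,f_i,e_j,f_j)$. By \eqref{eq W},
\begin{align*}
(\W(R)\omega,\omega)&=\sum_{i<j}\big((t_i^2+t_j^2)K_{ij}-4t_it_jR(e_i,f_i,e_j,f_j)\big)+\sum_it_i^2K_{i0}\\
&=\sum_{i<j}\sum_\pm\big(t_i^2+t_j^2\mp\tfrac23t_it_j\big)T^\pm_{ij}+\sum_it_i^2K_{i0}.
\end{align*}
Here $K_{i0}$ is the trace of $\mathring R$ on $V_i\odot V_0$, where $V_0=(V_1\oplus\dots\oplus V_m)^\perp$. This is a combination of traces over mutually orthogonal subspaces, with nonnegative coefficients. For $2\leq i<j$ we have $t_i^2+t_j^2\leq\frac23$, so only the coefficients of the $T^-_{1j}$ can exceed $1$. Denote the excess by
$$c_j=\max\big\{0,\ t_1^2+t_j^2+\tfrac23t_1t_j-1\big\}\leq\tfrac23t_1t_j\qquad(j\geq2).$$

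We claim that $\sum c_j\leq\frac13$. Suppose that exactly $k\geq1$ of the $c_j$ are positive, and let $y^2$, with $y\geq0$, be the sum of the corresponding $t_j^2$. Since $t_1^2+y^2\leq1$,
$$\sum_jc_j\leq\tfrac23\sqrt k\,t_1y-(k-1)y^2.$$
This is at most $\frac13$ if $k=1$, and at most $\frac{k}{9(k-1)}\leq\frac29$ if $k\geq2$.

Now subtract $c_j$ from the coefficients of both $T^+_{1j}$ and $T^-_{1j}$. All coefficients then lie in $[0,1]$. The part removed is $\sum c_jK_{1j}$, which we rewrite using
$$K_{1j}=2\mathring R(z_j,z_j)+\mathring R(w_1,w_1)+\mathring R(w_j,w_j),$$
where $z_j=\frac12(\pi_{V_1}-\pi_{V_j})$ and $w_i=\frac1{\sqrt2}e_i\odot f_i$. These unit tensors are orthogonal to all the subspaces used so far, and the $w_i$ are orthogonal to each other and to the $z_j$. Each $w_i$ receives weight at most $\frac13$, and $2\sum c_j\,z_j\otimes z_j\leq\frac23\id$. This gives the required form $F$.
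\end{proof}

\begin{proof}[Proof of Theorem \ref{thm two}]
By Proposition \ref{prop two}, $\W(R)>0$ in degrees $2$ and $n-2$. If $3\leq p\leq n-3$, then $n\geq6$ and
$$D_{p,n-p}\geq\frac{9(n-3)(n+2)}{4n}>2n-4.$$
So $\W(R)>0$ in these degrees too, by Proposition \ref{prop estimate}. Hence every harmonic form of degree $2,\dots,n-2$ vanishes.
\end{proof}

\end{document}
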